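\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Oo}{\mathscr O}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}
\numberwithin{equation}{section}

\title[Reversible automata and Ash's theorem]{On the size of reversible automata and the degree in Ash's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth rate of the number of states needed to accept a reversible language, in the sense of Pin, by a reversible automaton. If the minimal automaton has $n$ states, then fewer than $n2^n$ states always suffice and $2^{n-1}$ may be necessary. The previously known construction, due to Lombardy, yields a doubly exponential bound. The same method gives Ash's theorem on semigroups with commuting idempotents with the best possible degree: such a semigroup of partial transformations of an $n$-element set divides a direct power of the symmetric inverse monoid of degree $n$. Both results are obtained by linking the strong orbits of an action into chains on which the generators act injectively.
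\end{abstract}

\maketitle

\section{Introduction}

Alphabets, automata and semigroups other than free monoids are finite throughout, and maps are written on the right. We denote by $PT_n$ the monoid of partial transformations of an $n$-element set and by $SIM_n$ its submonoid of partial injections, the symmetric inverse monoid. A semigroup \emph{divides} another if it is a quotient of a subsemigroup of the other. The idempotents of $SIM_n$ are partial identities, so the idempotents of any of its divisors commute. The converse, a problem studied by Margolis and Pin~\cite{MP}, is a celebrated theorem of Ash~\cite{Ash}: every semigroup with commuting idempotents divides some $SIM_N$. Ash's proof uses Ramsey's theorem. Other proofs come from the work of Birget, Margolis and Rhodes~\cite{BMR} and from the solution of the type II conjecture~\cite{AshII}.

There is a companion theory for languages. An automaton is \emph{reversible} if each letter acts as a partial injection on its states; any number of initial and final states is allowed. If there is exactly one of each, the automaton is \emph{bideterministic}, a case studied by Angluin~\cite{Angluin}. A language is \emph{reversible} if some reversible automaton accepts it. Pin~\cite{Pin} characterized these languages and showed that reversibility can be decided from the minimal automaton, which is usually not itself reversible.

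One is thus led to ask how large a reversible automaton has to be. We take minimal automata to be partial, with no sink state. Let $R(n)$ be the least integer such that every reversible language whose minimal automaton has at most $n$ states is accepted by a reversible automaton with at most $R(n)$ states. Pin asked whether the growth can be exponential, and H\'eam~\cite{Heam} showed that it can. Lombardy~\cite{Lombardy} then gave an effective construction, which passes to the universal automaton of the language and unfolds a suitable subautomaton. The natural estimate for each of these two steps is exponential, so the resulting bound is doubly exponential. We know of no better bound in the literature. This left open the order of growth of $R(n)$, and even whether it is singly exponential.

More is known in the model with a single initial state. There Holzer, Jakobi and Kutrib~\cite{HJK} unfold the minimal automaton itself and obtain the upper bound $2^{n-1}$, together with a lower bound close to it; see also~\cite{LPP}. That model accepts fewer languages. It cannot accept $(aa)^*\cup\{a\}$, for instance, and Radionova and Okhotin~\cite{RO} showed that each additional initial state adds expressive power. The passage from reversible automata to two-way reversible automata is studied in~\cite{Radionova}.

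In this paper we prove that
\[2^{n-1}\leq R(n)<n2^n.\]
More precisely, a reversible language with an $n$-state minimal automaton is the union of fewer than $2^n$ languages, each accepted by a bideterministic automaton with at most $n$ states. This number of languages is optimal to within a factor of $2$. The base $2$ is also the best one that is valid for all fixed alphabets. If the language is given by a nondeterministic automaton with $n$ states, then $2^{O(n^2)}$ states suffice.

Our method also sharpens Ash's theorem. We prove that a subsemigroup of $PT_n$ with commuting idempotents divides a direct power of $SIM_n$, with the same $n$. In particular, it satisfies every semigroup identity of $SIM_n$. The proof is elementary, and assumes neither Ash's theorem nor Ramsey's.

The automata we use consist of strongly connected pieces joined in a row. This idea is due to Ash, whose pieces come from the regular $\mathscr R$-classes of the semigroup. Our pieces are the strong orbits of the given action, each used at most once, and this is what controls the size. The action restricted to strong orbits is the one used by Margolis and Steinberg~\cite{MS} to form the semisimplification. The new point is that every computation can be followed by such a row of orbits, provided that one may replace a point by its image under an idempotent.

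Section~\ref{s:chains} develops the chains of strong orbits and proves the result on Ash's theorem. Section~\ref{s:rev} contains the upper and lower bounds for reversible automata. The appendix records the two easy facts about reversible languages that we need.

\section{Chains of strong orbits}\label{s:chains}

In this section the free monoid $A^*$ acts by partial maps on a set $\Omega$ with $n\geq 1$ elements, and we assume that the idempotents of the transition monoid $M$ commute. We often use the same symbol for a word and for its image in $M$. Fix $\omega\geq 1$ such that $x^{\omega}$ is idempotent for all $x\in M$.

The \emph{strong orbit} $\Oo_\alpha$ of $\alpha\in\Omega$ consists of the points that are reachable from $\alpha$ and from which $\alpha$ is reachable. Fix a linear order $\preceq$ on the strong orbits such that $\Oo_\alpha\preceq\Oo_{\alpha w}$ whenever $\alpha w$ is defined. A word $w$ is \emph{internal at} $\alpha$ if $\alpha w\in\Oo_\alpha$, and it \emph{arrives at} $\alpha$ if $\alpha=\beta w$ for some $\beta\in\Oo_\alpha$. The first property is inherited by prefixes of $w$ and the second by suffixes.

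Write $\beta\leq\alpha$ if $\beta=\alpha e$ for some idempotent $e\in M$. This relation is reflexive, and it is transitive because a product of idempotents is idempotent. The last item of the next lemma shows that it is a partial order.

\begin{Lemma}\label{l:order}
Let $\beta\leq\alpha$ and $w\in A^*$.
\begin{enumerate}
\item If $w$ is internal at $\alpha$, then it is internal at $\beta$.
\item If $w$ arrives at $\alpha$, then it arrives at $\beta$.
\item If $w$ is internal at $\beta$, then $\alpha w$ is defined and $\beta w\leq\alpha w$.
\item If $\beta\neq\alpha$, then $\Oo_\alpha\prec\Oo_\beta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $\beta=\alpha e$ with $e$ idempotent. An idempotent $f$ fixing $\alpha$ also fixes $\beta$, because $\beta f=\alpha ef=\alpha fe=\beta$. In (1) there is a word $v$ with $\alpha wv=\alpha$, and we apply this to $f=(wv)^\omega$. In (2) there is a word $v$ with $\alpha vw=\alpha$, and we apply it to $f=(vw)^\omega$.

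For (3), choose $v$ with $\beta wv=\beta$ and put $f=(wv)^\omega$. Then $\alpha fe=\alpha ef=\beta$, and so $\alpha w$ is defined. The element $\bar w=v(wv)^{2\omega-1}$ satisfies $w\bar w=f$ and $\bar wf=\bar w$. Hence $g=\bar wew$ is idempotent, since $g^2=\bar wefew=\bar wfew=g$. Finally, $\alpha wg=\alpha few=\beta w$.

For (4), we certainly have $\Oo_\alpha\preceq\Oo_\beta$. If the orbits coincide, choose $v$ with $\alpha ev=\alpha$ and put $f=(ev)^\omega$. Then $ef=f$, and so $\beta=\alpha fe=\alpha ef=\alpha f=\alpha$.
\end{proof}

The order can also be carried backwards along a word.

\begin{Lemma}\label{l:back}
If $w$ is internal at $\beta$, $\alpha w$ is defined and $\beta w\leq\alpha w$, then $\beta\leq\alpha$. In particular, if $\alpha$, $\beta$ and $\alpha w=\beta w$ lie in one strong orbit, then $\alpha=\beta$.
\end{Lemma}
\begin{proof}
Write $\beta w=\alpha we$ with $e$ idempotent, so that $\beta we=\beta w$. Choose $v$ with $\beta wv=\beta$. Then $x=wev$ sends both $\alpha$ and $\beta$ to $\beta$, whence $\beta=\alpha x^\omega$. The second statement, which is well known, now follows from Lemma~\ref{l:order}(4).
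\end{proof}

Call a letter $a$ a \emph{bridge from $t$ to $s$} if $a$ is not internal at $t$ and does not arrive at $s$. We impose no relation between $ta$ and $s$. A \emph{chain} is a sequence
\[\Gamma=\bigl((s_1,t_1),\ldots,(s_k,t_k)\bigr),\qquad k\geq 1,\]
where $s_j$ and $t_j$ belong to a common strong orbit $\Oo_j$ and $\Oo_1\prec\cdots\prec\Oo_k$. We attach to it an automaton $\A_\Gamma$ with state set $\Oo_1\cup\cdots\cup\Oo_k$, initial state $s_1$ and final state $t_k$. There is a transition $\alpha\xrightarrow{a}\alpha a$ whenever $a$ is internal at $\alpha$, and a transition $t_j\xrightarrow{a}s_{j+1}$ whenever $a$ is a bridge from $t_j$ to $s_{j+1}$. By Lemma~\ref{l:back} and the definition of a bridge, $\A_\Gamma$ is bideterministic. It has at most $n$ states.

A word $w$ belongs to the language $L(\Gamma)$ of $\A_\Gamma$ if and only if
\begin{equation}\label{eq:fact}
w=w_1a_1w_2\cdots a_{k-1}w_k,
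\end{equation}
where $s_jw_j=t_j$ and $a_j$ is a bridge from $t_j$ to $s_{j+1}$. We call this the \emph{$\Gamma$-factorization} of $w$. It can be recovered from either end. Reading from the left, $w_j$ is the longest prefix of the remaining word that is internal at $s_j$. Reading from the right, $w_j$ is the longest suffix of the remaining word that arrives at $t_j$. Indeed, if $a_{j-1}w_j$ arrived at $t_j$, then $a_{j-1}$ would arrive at $s_j$ by Lemma~\ref{l:back}. We record the consequence.

\begin{Lemma}\label{l:ends}
In \eqref{eq:fact}, the factors to the left of $w_j$ are determined by $w$ and $s_1,\ldots,s_{j-1}$. Those to the right of $w_j$ are determined by $w$ and $t_{j+1},\ldots,t_k$.
\end{Lemma}

Next we compare chains with the original action. Let $\alpha\in\Omega$ and let $w\in L(\Gamma)$ be factored as in \eqref{eq:fact}. We say that $\Gamma$ is \emph{sound for $(\alpha,w)$} if the points
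\[r_1=\alpha,\qquad r_{j+1}=t_ja_j\quad(1\leq j<k)\]
are defined and $s_j\leq r_j$ for all $j$. In this case $\Oo_\alpha\preceq\Oo_1$ and
\begin{equation}\label{eq:between}
\Oo_j\prec\Oo_{r_{j+1}}\preceq\Oo_{j+1}\qquad(1\leq j<k).
\end{equation}
If moreover $r_jw_j=t_j$ for all $j$, then we say that $\Gamma$ \emph{follows} $(\alpha,w)$. This implies that $\alpha w=t_k$.

We build chains from right to left, one letter at a time.

\begin{Lemma}\label{l:step}
Let $a\in A$, let $\alpha a$ be defined and let $\Gamma$ be sound for $(\alpha a,w)$. Then there is a chain $\Gamma'$ that is sound for $(\alpha,aw)$, has the same last point as $\Gamma$ and has at most one more pair. If $\Gamma$ follows $(\alpha a,w)$, then $\Gamma'$ follows $(\alpha,aw)$.
\end{Lemma}
\begin{proof}
We have $s_1\leq\alpha a$. Suppose first that $a$ arrives at $s_1$, say $s_1=sa$ with $s\in\Oo_1$. Then $s\leq\alpha$ by Lemma~\ref{l:back}. Let $\Gamma'$ be obtained by replacing $s_1$ with $s$. The first factor of $aw$ is $aw_1$ and the other factors are unchanged.

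Now suppose that $a$ does not arrive at $s_1$. By Lemma~\ref{l:order}(2) it does not arrive at $\alpha a$, and so $\alpha a\notin\Oo_\alpha$. Thus $a$ is a bridge from $\alpha$ to $s_1$, and $\Oo_\alpha\prec\Oo_{\alpha a}\preceq\Oo_1$. Let $\Gamma'$ be obtained by placing $(\alpha,\alpha)$ in front of $\Gamma$. The first factor of $aw$ is empty and the first bridge is $a$. In both cases the assertions follow from the definitions.
\end{proof}

The chain $((\alpha,\alpha))$ follows $(\alpha,1)$, so induction on the length of $w$ gives the following.

\begin{Prop}\label{p:follow}
If $\alpha w$ is defined, then some chain follows $(\alpha,w)$.
\end{Prop}

A chain that follows $(\alpha,u)$ may well accept a word $v$ with $\alpha v\neq\alpha u$. We show that some other chain then tells the two words apart. By a \emph{test automaton} we mean either some $\A_\Gamma$, or an automaton obtained from some $\A_\Gamma$ by choosing one index $j<k$ and one point $\rho\in\Omega$ and keeping only those transitions $t_j\xrightarrow{a}s_{j+1}$ for which $t_ja=\rho$.

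\begin{Prop}\label{p:separate}
If $u$ and $v$ are accepted by the same test automata, then they induce the same partial map on $\Omega$.
\end{Prop}
\begin{proof}
Whenever $u,v\in L(\Gamma)$, write their $\Gamma$-factorizations as
\[u=u_1a_1\cdots a_{k-1}u_k,\qquad v=v_1b_1\cdots b_{k-1}v_k.\]
The test automata of the second kind show that
\begin{equation}\label{eq:letters}
t_ja_j=t_jb_j\qquad(1\leq j<k),
\end{equation}
in the sense that if either side is defined, then so is the other and they agree. Define a \emph{discrepancy} to be a triple $(\Gamma,j,r)$, with $u,v\in L(\Gamma)$ and $r\in\Omega$, such that
\[s_j\leq r,\qquad \Oo_{j-1}\prec\Oo_r\ \text{ if } j>1,\qquad ru_j\neq rv_j.\]
Here $ru_j$ and $rv_j$ are both defined by Lemma~\ref{l:order}(3).

Suppose that $u$ and $v$ act differently on $\alpha$. By symmetry we may assume that $\alpha u$ is defined. Let $\Gamma$ follow $(\alpha,u)$, with associated points $r_j$. Then $v\in L(\Gamma)$ by hypothesis. If $r_jv_j=r_ju_j=t_j$ for every $j$, then \eqref{eq:letters} gives $\alpha v=t_k=\alpha u$. So, in view of \eqref{eq:between}, some $(\Gamma,j,r_j)$ is a discrepancy.

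Now choose a discrepancy $(\Gamma,j,r)$ for which $\Oo_j$ is least with respect to $\preceq$. We have $t_j\leq ru_j$ and $t_j\leq rv_j$ by Lemma~\ref{l:order}(3). The definition of a discrepancy is symmetric in $u$ and $v$, so we may assume that $t=ru_j$ differs from $t_j$. Then $\Oo_t\prec\Oo_j$ by Lemma~\ref{l:order}(4). Let
\[\Delta=\bigl((s'_1,t'_1),\ldots,(s'_l,t'_l)\bigr)\]
follow $(r,u_j)$, with associated points $r'_1=r,r'_2,\ldots,r'_l$. Thus $t'_l=t$.

We claim that $s_j\leq s'_1$. Let $x$ be the first factor in the $\Delta$-factorization of $u_j$. It is a prefix of $u_j$ and hence is internal at $s_j$. Lemma~\ref{l:order}(3) gives $s_jx\leq rx=t'_1=s'_1x$, and the claim follows from Lemma~\ref{l:back}.

Let $\Gamma'$ be obtained from $\Gamma$ by substituting $\Delta$ for the pair $(s_j,t_j)$. The orbits of $\Delta$ lie between $\Oo_r$ and $\Oo_t$, so $\Gamma'$ is a chain. If $j>1$, then $a_{j-1}$ does not arrive at $s'_1$, by the claim and Lemma~\ref{l:order}(2). If $j<k$, then $a_j$ is not internal at $t$, by Lemma~\ref{l:order}(1). These two letters therefore remain bridges, and $u\in L(\Gamma')$. By hypothesis, $v\in L(\Gamma')$ as well. Lemma~\ref{l:ends} shows that the $\Gamma'$-factorizations of $u$ and $v$ are obtained from their $\Gamma$-factorizations by inserting $\Delta$-factorizations of $u_j$ and $v_j$.

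Let $x_i$ and $y_i$ be the factors of $u_j$ and $v_j$ corresponding to $(s'_i,t'_i)$. If $r'_iy_i=r'_ix_i=t'_i$ for all $i$, then \eqref{eq:letters}, applied to $\Gamma'$, gives $rv_j=t'_l=ru_j$, which is false. Hence $r'_ix_i\neq r'_iy_i$ for some $i$. Then $(\Gamma',j+i-1,r'_i)$ is a discrepancy: the condition on the preceding orbit holds for $i=1$ because $r'_1=r$, and for $i>1$ by \eqref{eq:between}. But $\Oo_{s'_i}\preceq\Oo_t\prec\Oo_j$, contrary to the choice of $(\Gamma,j,r)$.
\end{proof}

We can now prove Ash's theorem with no increase in degree.

\begin{Thm}\label{t:ash}
Let $S$ be a subsemigroup of $PT_n$ whose idempotents commute. Then $S$ divides the direct power $SIM_n^{\,d}$ for some $d\leq n^25^{n/2}$. In particular, $S$ divides $SIM_N$ for some $N\leq n^35^{n/2}$.
\end{Thm}
\begin{proof}
Let $A$ be a generating set of $S$, acting on the given $n$-element set. The transition monoid is $M=S\cup\{1\}$ and its idempotents commute. A chain is specified by choosing, for each strong orbit, either nothing or an ordered pair of its points. Since $c^2+1\leq 5^{c/2}$ for every integer $c\geq 1$, there are at most $5^{n/2}$ chains. Each yields at most $1+n(n-1)\leq n^2$ test automata.

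Let $d$ be the number of test automata. After adding isolated states, each of them defines a homomorphism $A^*\to SIM_n$, and together they define $\varphi\colon A^*\to SIM_n^{\,d}$. By Proposition~\ref{p:separate}, words with the same image under $\varphi$ have the same image in $M$. Thus $S$ is a quotient of $\varphi(A^+)$. The last statement holds because $SIM_n^{\,d}$ embeds in $SIM_{nd}$.
\end{proof}

\begin{Cor}
The subsemigroups of $PT_n$ with commuting idempotents generate the same pseudovariety as $SIM_n$. A semigroup identity holds in all of them if and only if it holds in $SIM_n$.
\end{Cor}

For $n\geq 2$, one cannot replace $SIM_n$ by $SIM_{n-1}$ in Theorem~\ref{t:ash}, whatever the value of $d$. The identity $x^{n-1}=x^{n-1+n!}$ holds in $SIM_{n-1}$, but it fails in $SIM_n$ for the partial map $1\mapsto 2\mapsto\cdots\mapsto n$.

\section{On the size of reversible automata}\label{s:rev}

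In this section $L\subseteq A^*$ is a nonempty reversible language. Let $\Omega$ be the state set of its minimal automaton, let $\iota$ be the initial state and let $L_\alpha$ be the language accepted from $\alpha\in\Omega$. By Proposition~\ref{p:pin}(1), the results of Section~\ref{s:chains} apply to $\Omega$. We need one further fact.

\begin{Lemma}\label{l:inclusion}
If $\beta\leq\alpha$, then $L_\beta\subseteq L_\alpha$.
\end{Lemma}
\begin{proof}
Write $\alpha=\iota x$ and $\beta=\alpha y$, where the word $y$ acts as an idempotent. If $z\in L_\beta$, then $xy^+z\subseteq L$. Hence $xz\in L$ by Proposition~\ref{p:pin}(2), that is, $z\in L_\alpha$.
\end{proof}

Counting chains as in Theorem~\ref{t:ash} would lead to an upper bound with base $\sqrt5$. To reach base $2$, we use the fact that the entry point into an orbit need only be specified when the preceding orbit has been skipped.

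\begin{Thm}\label{t:upper}
Let $L$ be a reversible language whose minimal automaton has $n$ states. Then $L$ is the union of at most $2^n-1$ languages, each accepted by a bideterministic automaton with at most $n$ states. Consequently, $R(n)\leq n(2^n-1)$.
\end{Thm}
\begin{proof}
List the strong orbits as $P_1\prec\cdots\prec P_h$. Every state is reachable from $\iota$, so $\iota\in P_1$. A \emph{pattern} consists of indices $1\leq i_1<\cdots<i_k\leq h$, a point $t_j\in P_{i_j}$ for every $j$, and a point $s_j\in P_{i_j}$ for every $j$ such that $i_j>i_{j-1}+1$. Here $i_0=0$.

To a nonempty pattern we attach an automaton $\B$ with state set $P_{i_1}\cup\cdots\cup P_{i_k}$. Its initial state is $\iota$ if $i_1=1$ and is $s_1$ otherwise. Its final state is $t_k$. There is a transition $\alpha\xrightarrow{a}\alpha a$ whenever $a$ is internal at $\alpha$. For $j<k$ and $s\in P_{i_{j+1}}$, there is a transition $t_j\xrightarrow{a}s$ whenever $a$ is a bridge from $t_j$ to $s$, the point $t_ja$ is defined, and
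\[\begin{cases}s=t_ja, & \text{if } i_{j+1}=i_j+1,\\ s=s_{j+1}\leq t_ja, & \text{if } i_{j+1}>i_j+1.\end{cases}\]
Given $j$ and $a$, there is at most one such $s$, and all transitions entering $P_{i_{j+1}}$ from outside start at $t_j$. So $\B$ is bideterministic, by Lemma~\ref{l:back} and the definition of a bridge. Call the pattern \emph{useful} if the initial state of $\B$ is $\leq\iota$ and $t_k$ is a final state of the minimal automaton.

The automaton of a useful pattern accepts only words of $L$. Indeed, each transition $\alpha\xrightarrow{a}\beta$ of $\B$ satisfies $\beta\leq\alpha a$, and so $aL_\beta\subseteq L_\alpha$ by Lemma~\ref{l:inclusion}. If $\B$ accepts $w$, it follows that $wL_{t_k}\subseteq L_\iota=L$, and $L_{t_k}$ contains the empty word.

Conversely, let $w\in L$. By Proposition~\ref{p:follow}, there is a chain $\Gamma$ that is sound for $(\iota,w)$ and whose last point is final. It determines a pattern, by forgetting the superfluous points $s_j$. If $i_1=1$, then $s_1=\iota$ by Lemma~\ref{l:order}(4). If $i_{j+1}=i_j+1$, then \eqref{eq:between} places $t_ja_j$ in $P_{i_{j+1}}$, and so $s_{j+1}=t_ja_j$ by the same lemma. Hence the pattern is useful, and the accepting path for $w$ in $\A_\Gamma$ is an accepting path in $\B$.

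It remains to count. Consider the patterns with all indices at most $i$, including the empty one. Let $x_i$ be the number that omit $i$ and $y_i$ the number that use $i$, and put $x_0=0$ and $y_0=1$. With $c=|P_i|$ we have
\[x_i=x_{i-1}+y_{i-1},\qquad y_i=c^2x_{i-1}+cy_{i-1}.\]
In particular, $x_i\leq y_i$ for all $i\geq 0$. Therefore
\begin{align*}
x_i+y_i&=(1+c^2)x_{i-1}+(1+c)y_{i-1}\\
&\leq\Bigl(1+\frac{c^2+c}{2}\Bigr)(x_{i-1}+y_{i-1})\leq 2^c(x_{i-1}+y_{i-1}),
\end{align*}
since $1+(c^2+c)/2=\binom c0+\binom c1+\binom c2$. Thus there are at most $2^n-1$ nonempty patterns. The disjoint union of the automata of the useful ones is a reversible automaton accepting $L$.
\end{proof}

\begin{Rmk}
The construction is effective. We have $\beta\leq\alpha$ if and only if some word sends both $\alpha$ and $\beta$ to $\beta$, which is a reachability question in $\Omega\times\Omega$. So the reversible automaton can be computed from the minimal automaton in time $2^n(n|A|)^{O(1)}$. The proof uses only that $L$ is regular and satisfies the two conditions of Proposition~\ref{p:pin}. It therefore also recovers Pin's theorem that these conditions characterize the reversible languages among the regular ones.
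\end{Rmk}

For example, the minimal automaton of $(aa)^*\cup\{a\}$ is $0\to1\to2\rightleftarrows3$, with initial state $0$ and final states $0,1,2$. Here $2\leq 0$ and $3\leq 1$. The word $a$ is followed from $0$ by the chain $((0,0),(1,1))$. A nonempty word of even length is followed from $0$ by the chain $((2,2))$, which does not contain the initial state at all.

Applying Theorem~\ref{t:upper} after the subset construction would give a doubly exponential bound for nondeterministic automata. One can do much better, because short chains suffice.

\begin{Cor}\label{c:nfa}
A reversible language accepted by a nondeterministic automaton with $n$ states is accepted by a reversible automaton with at most $2^{2n^2+n}$ states.
\end{Cor}
\begin{proof}
Let $w\in L$. Cutting an accepting path where it changes strongly connected component gives $w=w_1a_1\cdots a_{l-1}w_l$ with $l\leq n$. Choose $v_i$ so that $w_iv_i$ labels a closed path at the state where the $i$th piece begins, and put $e_i=(w_iv_i)^\omega$. Then $z=e_1w_1a_1\cdots a_{l-1}e_lw_l$ belongs to $L$. In the minimal automaton, put
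\[\alpha_1=\iota,\qquad\gamma_i=\alpha_ie_iw_i,\qquad\alpha_{i+1}=\gamma_ia_i.\]
These points are defined, and $\gamma_l=\iota z$ is final.

By descending induction on $i$, we construct a chain with at most $l-i+1$ pairs and last point $\gamma_l$ that is sound for $(\alpha_i,w_ia_i\cdots w_l)$. If $i=l$, start with $((\gamma_l,\gamma_l))$. If $i<l$, start with the chain sound for $(\gamma_i,a_iw_{i+1}\cdots w_l)$ given by induction and Lemma~\ref{l:step}. In either case the first point $s$ satisfies $s\leq\gamma_i$. The word $w_i$ is internal at $\alpha_ie_i$, so it arrives at $\gamma_i$, and hence at $s$ by Lemma~\ref{l:order}(2). Write $s=s'w_i$ with $s'\in\Oo_s$. Then $s'\leq\alpha_ie_i\leq\alpha_i$ by Lemma~\ref{l:back}, and replacing $s$ with $s'$ completes the step.

Taking $i=1$, we see from the proof of Theorem~\ref{t:upper} that the useful patterns with at most $n$ indices already accept all of $L$. The minimal automaton has $m<2^n$ states. So there are at most $(m^2+1)^n\leq 2^{2n^2}$ such patterns, each contributing at most $m$ states.
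\end{proof}

We turn to the lower bound. Let $F_q(n)$ be the number of compositions of $n$ with all parts at most $q$. Fibonacci-type counts also occur in the lower bound of~\cite{HJK} for a single initial state. The loops in the following example prevent additional initial states from being of any help.

\begin{Thm}\label{t:lower}
For all $n,q\geq 1$ there is a reversible language over $2q$ letters, accepted by a partial deterministic automaton with $n$ states, such that every reversible automaton accepting it has at least $F_q(n)$ final states.
\end{Thm}
\begin{proof}
Take letters $a_j$ and $b_j$, with subscripts read modulo $q$. Consider the automaton with states $1,\ldots,n$, all final, with initial state $1$ and with transitions
\[j\xrightarrow{b_j}j,\qquad i\xrightarrow{a_j}j\quad(i<j\leq\min\{n,i+q\}).\]
It is deterministic. Its language $L$ is a finite union of languages of the form $b_{j_1}^*a_{j_2}b_{j_2}^*\cdots a_{j_k}b_{j_k}^*$, each of which has a bideterministic automaton. So $L$ is reversible. Note that $b_jb_{j'}$ is not a factor of a word of $L$ unless $j\equiv j'\pmod q$.

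Let $\B$ be a reversible automaton with $N$ states accepting $L$, and put $m=N!$. The $m$th power of any word acts on $\B$ as a partial identity. There are $F_q(n)$ sets $X=\{1=j_1<\cdots<j_k\}\subseteq\{1,\ldots,n\}$ such that consecutive elements of $X\cup\{n+1\}$ differ by at most $q$. For each of them, fix an accepting path in $\B$ for the word
\[w_X=b_{j_1}^ma_{j_2}b_{j_2}^m\cdots a_{j_k}b_{j_k}^m\in L.\]
We show that these paths end at distinct states.

Suppose that the paths for $X\neq Y$ end at the same state. Let $j$ be the largest element of the symmetric difference, say $j\in X$, and let $j'$ be the largest element of $Y$ below $j$. The successor of $j$ in $X\cup\{n+1\}$ is also the successor of $j'$ in $Y\cup\{n+1\}$, and so $0<j-j'<q$. We can write $w_X=xb_j^mz$ and $w_Y=yb_{j'}^mz$ with the same suffix $z$. Since $z$ acts injectively, the two paths are at the same state $p$ just before reading $z$. This state lies in the image of the partial identity $b_{j'}^m$ and hence is fixed by it. But then $\B$ accepts $xb_j^mb_{j'}^mz$, which is not in $L$.
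\end{proof}

Since $F_n(n)=2^{n-1}$, Theorems~\ref{t:upper} and~\ref{t:lower} combine to give the growth rate of $R(n)$.

\begin{Cor}\label{c:main}
For all $n\geq 1$, we have $2^{n-1}\leq R(n)\leq n(2^n-1)$. Hence $R(n)^{1/n}\to 2$. The number of bideterministic languages needed to express a reversible language with an $n$-state minimal automaton as a union lies, in the worst case, between $2^{n-1}$ and $2^n-1$.
\end{Cor}

For fixed $q\geq 2$, the number $F_q(n)$ has order $\theta_q^n$, where $\theta_q$ is the positive root of $x^q=x^{q-1}+\cdots+x+1$. Thus four letters already force growth with base the golden ratio. As $\theta_q\to 2$, no base smaller than $2$ is valid for all fixed alphabets.

We have not closed the remaining factor of order $n$ between the two bounds for $R(n)$. Nor do we know whether the quadratic exponent in Corollary~\ref{c:nfa} is necessary, or whether $N$ in Theorem~\ref{t:ash} can be taken to be polynomial in $n$.

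\appendix

\section{Reversible languages}

The minimal automaton of a nonempty regular language $L\subseteq A^*$ has as its states the nonempty sets $x^{-1}L=\{z\mid xz\in L\}$. The initial state is $L$, the final states are those containing the empty word, and a letter $a$ sends $x^{-1}L$ to $(xa)^{-1}L$ when this set is nonempty. Its transition monoid is the syntactic monoid of $L$, which is a quotient of the transition monoid of any automaton accepting $L$. The following is the easy half of Pin's characterization~\cite{Pin}.

\begin{Prop}\label{p:pin}
Let $L$ be a reversible language.
\begin{enumerate}
\item The idempotents of the syntactic monoid of $L$ commute.
\item If $xy^+z\subseteq L$, then $xz\in L$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $L$ be accepted by a reversible automaton with $N$ states. Its transition monoid is a submonoid of $SIM_N$. Idempotents lift along surjective homomorphisms of finite monoids, and this gives (1). For (2), the word $y^{N!}$ acts as a partial identity, so it may be deleted from an accepting path for $xy^{N!}z$.
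\end{proof}

\begin{thebibliography}{99}

\bibitem{Angluin}
D.~Angluin.
\newblock Inference of reversible languages.
\newblock \emph{J. Assoc. Comput. Mach.}, 29:741--765, 1982.

\bibitem{Ash}
C.~J. Ash.
\newblock Finite semigroups with commuting idempotents.
\newblock \emph{J. Austral. Math. Soc. Ser. A}, 43:81--90, 1987.

\bibitem{AshII}
C.~J. Ash.
\newblock Inevitable graphs: a proof of the type II conjecture and some related decision procedures.
\newblock \emph{Internat. J. Algebra Comput.}, 1:127--146, 1991.

\bibitem{BMR}
J.-C. Birget, S.~Margolis, and J.~Rhodes.
\newblock Semigroups whose idempotents form a subsemigroup.
\newblock \emph{Bull. Austral. Math. Soc.}, 41:161--184, 1990.

\bibitem{Heam}
P.-C. H\'eam.
\newblock A lower bound for reversible automata.
\newblock \emph{RAIRO Theor. Inform. Appl.}, 34:331--341, 2000.

\bibitem{HJK}
M.~Holzer, S.~Jakobi, and M.~Kutrib.
\newblock Minimal reversible deterministic finite automata.
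\newblock \emph{Internat. J. Found. Comput. Sci.}, 29:251--270, 2018.

\bibitem{LPP}
G.~J. Lavado, G.~Pighizzini, and L.~Prigioniero.
\newblock Weakly and strongly irreversible regular languages.
\newblock arXiv:1708.06465, 2017.

\bibitem{Lombardy}
S.~Lombardy.
\newblock On the construction of reversible automata for reversible languages.
\newblock In \emph{ICALP 2002}, volume 2380 of \emph{Lecture Notes in Comput. Sci.}, pages 170--182. Springer, 2002.

\bibitem{MP}
S.~W. Margolis and J.-E. Pin.
\newblock Inverse semigroups and varieties of finite semigroups.
\newblock \emph{J. Algebra}, 110:306--323, 1987.

\bibitem{MS}
S.~Margolis and B.~Steinberg.
\newblock On the minimal faithful degree of Rhodes semisimple semigroups.
\newblock \emph{J. Algebra}, 633:788--813, 2023.

\bibitem{Pin}
J.-E. Pin.
\newblock On reversible automata.
\newblock In \emph{LATIN '92}, volume 583 of \emph{Lecture Notes in Comput. Sci.}, pages 401--416. Springer, 1992.

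\bibitem{Radionova}
M.~Radionova.
\newblock Bounds on the transformation of reversible automata with multiple initial states to two-way reversible automata.
\newblock arXiv:2612.36610, 2026.

\bibitem{RO}
M.~Radionova and A.~Okhotin.
\newblock A hierarchy of reversible finite automata.
\newblock arXiv:2411.14538, 2024.

\end{thebibliography}

\end{document}
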